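\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\zreg}{\zeta^{\mathrm{reg},\lambda}}
\newcommand{\zren}{\zeta^{\mathrm{ren},\lambda}}

\begin{document}

\title[Renormalisation by telescoping]{Renormalisation by telescoping:\\
a short proof for branched zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
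Clavier, Guo, Paycha and Zhang renormalised the zeta functions of decorated
rooted forests by multivariate minimal subtraction. The resulting values are
multiplicative on independent forests, are linear combinations of renormalised
multiple zeta values, and are rational at negative integers. We give a short
proof of these statements. The algebraic ingredient is a divisibility condition
on formal series which survives products and formal summation. The analytic
ingredient is one telescoping sum. Combined in a single induction on forests,
they give the meromorphic continuation and reduce rationality to the fact that
the truncated sums are integers. No property of multiple zeta functions is
assumed.
\end{abstract}

\subjclass[2020]{11M32, 32A20, 81T15}
\keywords{branched zeta values, locality, finite part, minimal subtraction}

\maketitle
\tableofcontents

\section*{Introduction}

A rooted tree records how divergences are nested, so sums indexed by trees are
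a natural test for a renormalisation scheme. Given a rooted forest with a
complex variable $s_v$ at each vertex, one sums $\prod_v n_v^{-s_v}$ over
positive integers $n_v$ which decrease, strictly or weakly, away from the roots.
Ladders give the multiple zeta functions $\zeta$ and $\zeta^\star$, and general
forests give the branched, or arborified, zeta functions \cite{M,C}. Clavier,
Guo, Paycha and Zhang \cite{CGPZ} assigned values to these functions at all
complex arguments, using one regulator per vertex. Their main results (items
5.5, 5.8, 5.9 and 5.11 of that paper) state that
\begin{itemize}
\item the finite part of the truncated sum is a meromorphic germ with linear
poles;
\item this germ and its renormalised value are multiplicative on independent
forests, and the value does not depend on how the regulators are numbered;
\item the value is a rational linear combination of renormalised multiple zeta
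values, and is rational at negative integers if the underlying inner product is
rational.
\end{itemize}
Their proof uses universal properties of locality Rota--Baxter algebras, an
interpolation of sums by symbols, and a calculus of meromorphic germs of
symbols. We prove the three statements without these tools, and also allow the
argument $0$ in the last one.

The mechanism is already visible for the Riemann zeta function:
\[
\sum_{1\le n<N}n^{-s}\ \sim\ \zeta(s)+\frac{N^{1-s}}{1-s}-\frac{N^{-s}}{2}
-\frac{s\,N^{-1-s}}{12}+\cdots .
\]
At $s=0$ the left side is an integer and the terms after $\zeta(s)$ collapse to
the polynomial $N-\frac12$, so $\zeta(0)$ is rational. In a tree, a later
summation may meet a power close to $N^{-1}$ and create a pole. But the decaying
powers above carry a factor $s$, which cancels that pole along a line through
the point in question. We call an expansion with this property \emph{tame}.

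In Part~1 we show that the rationality of a minimally subtracted value can be
tested along lines (Proposition~\ref{prop:ms}), and that products and formal
sums of tame series are tame (Lemma~\ref{lem:tame}). In Part~2 we show that the
formal sum describes the actual partial sums up to a constant
(Proposition~\ref{prop:sum}), and that integrality forces such a constant to be
tame as well (Lemma~\ref{lem:integer}). Part~3 applies these facts vertex by
vertex and deduces the three statements (Theorems~\ref{thm:locality}
and~\ref{thm:rational}).

The plan of iterating a summation operator and taking a finite part is that of
\cite{CGPZ} and, for ladders, of Manchon and Paycha \cite{MP}.
Proposition~\ref{prop:sum} is the classical construction of the constant of a
series \cite[Chapter~XIII]{H}, with parameters. Expansions of sequences are used
in a similar way by Saha \cite{S}, and with meromorphic coefficients by Mehta and
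Saha \cite{MS}. Lemma~\ref{lem:div} and Proposition~\ref{prop:ms}(i) are due to
Guo, Paycha and Zhang \cite{GPZ}, and we include their short proofs. The
reduction of forests to ladders is a standard argument on ordered partitions
\cite{St}, known for trees as \'Ecalle's arborification \cite{M,C}. For ladders,
the continuation is due to Zhao \cite{Z} and to Akiyama, Egami and Tanigawa
\cite{AET}. The limits at non-positive integers are obtained in
\cite{AET,MP,K,O} from Euler--Maclaurin recurrences or integral representations.
One could reduce to ladders and build on those computations. Tameness and
integrality, which we have not seen used in this way, make them unnecessary.

The only result we import is the direct sum decomposition which defines the
subtraction (Theorem~\ref{thm:split}). The general theorems of \cite{CGPZ} on
Rota--Baxter algebras and arbitrary symbols are bypassed, not reproved.

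\part{Algebraic ingredients}

We first examine the map which turns a germ into a number, and then the formal
series which will describe truncated sums.

\section{Minimal subtraction}

\subsection{Polar germs}

Let $\call$ be the space of real linear forms with basis $z_1,z_2,\dots$, and
let $Q$ be an inner product on $\call$. It is \textbf{canonical} if the $z_\ell$
are orthonormal, and \textbf{rational} if all $Q(z_k,z_\ell)$ lie in $\Q$. Let
$\calm_+$ be the algebra of holomorphic germs at $0$ in finitely many $z_\ell$.
The algebra $\calm$ of germs with linear poles consists of the quotients $h/D$,
where $h\in\calm_+$ and $D$ is a product of non-zero forms in $\call$. We say
that $h/D$ is \textbf{built on} a subspace $W\subset\call$ if $h$ is a
holomorphic function of forms in $W$ and the factors of $D$ lie in $W$.

\begin{defn}
The germ $h/D$ is \textbf{polar} if $D$ is not constant and $h$ is a holomorphic
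function of forms orthogonal to all the factors of $D$. The span of the polar
germs is denoted by $\calm_-$.
\end{defn}

\begin{thm}[\cite{GPZ}; see also {\cite[\S2.2]{GPZ2}}]\label{thm:split}
$\calm=\calm_+\oplus\calm_-$.
\end{thm}

Let $\pi_+$ be the projection onto $\calm_+$. The \textbf{minimal subtraction}
of $f\in\calm$ is the number $\cale(f):=\pi_+(f)(0)$.

\begin{rk}
The statement in \cite{GPZ} is for real Taylor coefficients, and we have
extended scalars to $\C$. There the distinct factors $L_1,L_2,\dots$ of $D$ are
also required to be linearly independent, which gives the same $\calm_-$.
Indeed, given a relation $L_i=\sum_{j>i}c_jL_j$ among them, multiply by
$1=\sum_{j>i}c_jL_j/L_i$. In each new term the vector of exponents has the same
sum and is lexicographically larger, so the process ends.
\end{rk}

\subsection{Products and rational values}

\begin{lem}\label{lem:div}
A germ $f=h/D$ built on $W$ is the sum of $\pi_+(f)$ and of finitely many polar
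germs, all built on $W$. If $Q$ and the factors of $D$ are rational and
$h\in\Q[z]$, then $\pi_+(f)\in\Q[z]$.
\end{lem}

\begin{proof}
Write $D=L_1\cdots L_d$ and use induction on $d$, the case $d=0$ being trivial.
We may assume that $W$ is finite-dimensional. Choose a basis of $W$ made of some
of the $L_j$ and of forms orthogonal to all the $L_j$. Taylor expansion in these
coordinates gives $h=h_0+\sum_jL_jh_j$, where $h_0$ depends only on the
orthogonal forms. Then $h_0/D$ is polar, and each $L_jh_j/D$ has $d-1$ factors
in its denominator. In the rational case, let $W$ be spanned by finitely many
$z_\ell$. The basis can be chosen rational, and then all the $h_j$ can be taken
in $\Q[z]$.
\end{proof}

\begin{prop}\label{prop:ms}
\leavevmode
\begin{enumerate}
\item If $f$ and $g$ are built on orthogonal subspaces, then
$\cale(fg)=\cale(f)\,\cale(g)$.
\item Let $Q$ be rational. Let $f=h/D$ be a germ in $k$ of the variables, where
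$D$ is a product of non-empty sums of these variables. If
$\lim_{t\to0}f(tw)$ exists and is rational for every $w\in\Z_{>0}^k$, then
$\cale(f)\in\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Decompose $f$ and $g$ by Lemma~\ref{lem:div}. A polar germ built on one
subspace, times a holomorphic or polar germ built on the other, is polar. Hence
$\pi_+(fg)=\pi_+(f)\,\pi_+(g)$.

(ii) Let $d=\deg D$ and let $h_d$ be the homogeneous part of $h$ of degree $d$.
The coefficient of $t^0$ in $f(tz)$ is $h_d(z)/D(z)$. So $h_d$ takes rational
values on $\Z_{>0}^k$, and $h_d\in\Q[z]$ by interpolation. Extracting the
coefficient of $t^0$ sends a holomorphic germ to its value at $0$, and a polar
germ to a polar germ. Hence $\cale(f)=\cale(h_d/D)$, which is rational by
Lemma~\ref{lem:div}.
\end{proof}

\section{Formal sums of powers}

\subsection{The formal summation operator}

Let $V$ be a finite set. For $s\in\C^V$ and $A\subset V$ put
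$s_A:=\sum_{v\in A}s_v$. A \textbf{denominator} is a finite product of functions
$s_A-m$ with $A\neq\emptyset$ and $m\in\Z$. Let $\calr_V$ be the ring of
meromorphic functions on $\C^V$ which, on each ball, become holomorphic after
multiplication by some denominator.

\begin{defn}
A \textbf{series over $V$} is a formal expression
\[
\hat f=c+\sum_{\emptyset\neq A\subset V}\ \sum_{m\le m_0}c_{A,m}\,x^{m-s_A},
\qquad c,\ c_{A,m}\in\calr_V,
\]
where the \textbf{index} $m$ runs over the integers up to some $m_0$. We call
$c$ the \textbf{constant term}. For $M\ge0$, the truncation $\hat f_M$ keeps $c$
and the terms of index $m\ge-M$.
\end{defn}

Series over disjoint sets multiply to a series over the union, and their
constant terms multiply. The derivation $\partial=d/dx$ lowers indices by one,
so power series in $\partial$ act on series. On series without constant term,
$\partial$ is invertible, because $m-s_A$ is invertible in $\calr_V$. On such
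series we can therefore define
\[
\Sigma:=(e^{\partial}-1)^{-1}
=\partial^{-1}-\tfrac12+\tfrac1{12}\,\partial-\cdots\ \in\
\partial^{-1}\Q[[\partial]].
\]
The proofs use only that the coefficients of $\Sigma$ are rational, not their
values.

\subsection{Tame series}

Fix $a\in\Z_{\le0}^V$ and $w\in\Z_{>0}^V$, and restrict to the line $s=a+tw$. No
denominator vanishes identically on it, so elements of $\calr_V$ become
meromorphic functions of $t$. A term of a series takes the form
\[
c(t)\,x^{k-tw_A},\qquad k=m-a_A\in\Z .
\]
We call $k$ its \textbf{degree}, and give the constant term degree $0$. Let $R$
be the ring of germs in $t$ which are holomorphic at $0$ and have a rational
value there. Note that $t\in R$.

\begin{defn}
A series is \textbf{tame}, for the given $a$ and $w$, if its coefficients lie in
$R$ in degrees $k\ge0$, and in $tR$ in degrees $k<0$.
\end{defn}

\begin{lem}\label{lem:tame}
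A product of tame series over disjoint sets is tame. If $\hat f$ is tame and has
no constant term, then $\Sigma\hat f$ is tame.
\end{lem}

\begin{proof}
Degrees add under multiplication, so a product of negative degree has a factor
of negative degree. This gives the first claim.

The operator $\partial$ takes a term of degree $k$ to one of degree $k-1$, and
multiplies its coefficient by $k-tw_A$. If $k\ne0$, this factor is a unit of
$R$, and tameness imposes the same condition in degrees $k$ and $k-1$. If $k=0$,
the factor $-tw_A$ maps $R$ bijectively onto $tR$. Thus both $\partial$ and
$\partial^{-1}$ preserve tameness, and hence so does $\Sigma$.
\end{proof}

\part{Analytic ingredients}

We now attach series to sequences of functions. Summing a sequence introduces
one new coefficient, the constant term, which is all that remains to be
controlled.

\section{Finite parts at infinity}

\subsection{Expansions of sequences}

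For a sequence $\rho(n)$, $n\ge1$, of meromorphic functions of $s$, we write
$\rho(n)=O(n^K)$ on a ball $B$ if, for some denominator $D$ independent of $n$,
the functions $n^{-K}D\rho(n)$ are holomorphic and uniformly bounded on $B$.

\begin{defn}
A sequence $f(n)$ in $\calr_V$ has the \textbf{expansion} $\hat f$, written
$f\sim\hat f$, if for every ball $B$ and every $J\ge1$,
\[
f(n)-\hat f_M(n)=O(n^{-J})\quad\text{on $B$, for all large $M$.}
\]
Its \textbf{finite part} $\fp f\in\calr_V$ is the constant term of $\hat f$.
\end{defn}

Call $s$ \textbf{generic} if $1$ and the $\Re s_v$ are linearly independent over
$\Q$. At such a point no denominator vanishes, and the exponents $0$ and $m-s_A$
have distinct real parts. So $\hat f$ is an ordinary asymptotic expansion there,
and $f$ determines its coefficients. Generic points are dense, hence $\hat f$ is
unique.

\begin{lem}\label{lem:prod}
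If $f\sim\hat f$ and $g\sim\hat g$ over disjoint sets, then
$fg\sim\hat f\hat g$. In particular $\fp(fg)=\fp f\cdot\fp g$.
\end{lem}

\begin{proof}
On a given ball, $f$, $g$ and the truncations of their expansions are $O(n^K)$
with $K$ independent of $M$. So for large $M$ we have
$fg-\hat f_M\hat g_M=O(n^{-J})$. Also $\hat f_M\hat g_M-(\hat f\hat g)_M$ is a
finite sum of terms whose indices tend to $-\infty$ with $M$.
\end{proof}

\subsection{The constant of summation}

\begin{prop}\label{prop:sum}
If $f\sim\hat f$ and $\fp f=0$, then there is $C\in\calr_V$ such that
\[
\sum_{1\le n<N}f(n)\ \sim\ C+\Sigma\hat f .
\]
\end{prop}

\begin{proof}
Put $\hat g=\Sigma\hat f$, and fix $B$ and $J$. For each term of $\hat g_M$,
expand $(n+1)^{m-s_A}$ by Taylor's formula at $n$ to order $m+M$. The remainder
is entire in $s$ and is $O(n^{K-M-1})$, where $K$ bounds all $|s_A|$ on $B$. The
retained terms add up to $(e^\partial\hat g)_M(n)$. Since
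$(e^\partial-1)\hat g=\hat f$, for large $M$ we obtain
\[
\rho(n):=f(n)-\hat g_M(n+1)+\hat g_M(n)=O(n^{-J-1}).
\]
Telescoping gives
\[
\sum_{1\le n<N}f(n)-\hat g_M(N)=C+O(N^{-J}),\qquad
C:=\sum_{n\ge1}\rho(n)-\hat g_M(1),
\]
and $C$ times a denominator is holomorphic on $B$. Being the limit of the left
side, $C$ does not change when $M$ increases, since the added terms tend to $0$.
So it is independent of $J$ and $B$, and defines an element of $\calr_V$.
\end{proof}

\begin{lem}\label{lem:integer}
Let $f\sim\hat f$, where every $f(N)$ is entire in $s$ and takes an integer
value at $s=a$. If $\hat f-\fp f$ is tame, then $\hat f$ is tame.
\end{lem}

\begin{proof}
Put $\hat g=\hat f-\fp f$, and choose $M$ such that
$u_N:=f(N)-\hat g_M(N)=\fp f+O(N^{-1})$ on a ball centred at $a$. Restrict to
$s=a+tw$. By tameness, all the $u_N$ are holomorphic on one small disc
$|t|\le\varepsilon$. If $\varepsilon$ is small enough, they converge to $\fp f$
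locally uniformly on $0<|t|\le\varepsilon$. By the maximum principle they
converge uniformly on the whole disc. Thus $\fp f$ is holomorphic at $t=0$, with
value $\lim_N u_N(0)$.

Again by tameness, $\hat g_M(N)$ reduces at $t=0$ to $P(N)$ for a polynomial
$P\in\Q[x]$. Choose an integer $q\ge1$ with $qP\in\Z[x]$. Then every $u_N(0)$
lies in the closed set $q^{-1}\Z$, and so does the limit. Hence $\fp f\in R$.
\end{proof}

\part{Branched zeta values}

Every forest is obtained from the empty one by disjoint unions and by adding
roots. The first operation multiplies truncated sums and the second sums them,
so Parts~1 and~2 apply at each step.

\section{Branched zeta functions and their values}

\subsection{Truncated sums on forests}

Fix $\lambda\in\{\pm1\}$. Let $\prec$ stand for $<$ if $\lambda=-1$, and for
$\le$ if $\lambda=1$. For a rooted forest $F$ with vertex set $V$ and an integer
$N\ge1$, put
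\[
Z_F(N):=\sum\ \prod_{v\in V}n_v^{-s_v},
\]
summed over the positive integers $n_v$ such that $n_v\prec n_u$ when $v$ is a
child of $u$, and $n_r\prec N$ when $r$ is a root. If $B_+^r(F)$ is the tree
obtained by grafting $F$ on a new root $r$, then
\begin{equation}\label{eq:rec}
Z_\emptyset=1,\qquad Z_{F_1F_2}=Z_{F_1}Z_{F_2},\qquad
Z_{B_+^r(F)}(N)=\sum_{1\le n\prec N}n^{-s_r}Z_F(n).
\end{equation}

\begin{prop}\label{prop:forest}
The sequence $Z_F$ has an expansion $\hat Z_F$, which is tame for all
$a\in\Z_{\le0}^V$ and $w\in\Z_{>0}^V$. The functions
$\zeta^\lambda_F:=\fp Z_F\in\calr_V$ satisfy $\zeta^\lambda_\emptyset=1$ and
$\zeta^\lambda_{F_1F_2}=\zeta^\lambda_{F_1}\zeta^\lambda_{F_2}$.
\end{prop}

\begin{proof}
Use induction on the number of vertices. The empty forest is trivial, and
Lemmas~\ref{lem:prod} and~\ref{lem:tame} deal with disjoint unions. Let
$T=B_+^r(F)$. The one-term series $x^{-s_r}$ is tame, since its degree is
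$-a_r\ge0$. By the same two lemmas, $f(n):=n^{-s_r}Z_F(n)$ has a tame expansion
$\hat f$ without constant term. By \eqref{eq:rec} and
Proposition~\ref{prop:sum},
\[
Z_T\ \sim\ C+\Sigma\hat f+\tfrac{1+\lambda}{2}\,\hat f
\]
for some $C\in\calr_V$. The non-constant part is tame by Lemma~\ref{lem:tame}.
Each $Z_T(N)$ is entire in $s$ and is an integer at $s=a$, so the whole
expansion is tame by Lemma~\ref{lem:integer}.
\end{proof}

If all $\Re s_v>1$, then $Z_F(N)$ converges, and at generic points its limit must
be its finite part. So $\zeta_F^\lambda$ is the meromorphic continuation of the
untruncated sum. For a ladder with vertices $1,\dots,k$ and root $1$, it is
$\zeta(s_1,\dots,s_k)$ if $\lambda=-1$, and $\zeta^\star(s_1,\dots,s_k)$ if
$\lambda=1$.

\subsection{Renormalised values and locality}

A \textbf{properly decorated forest} $\F$ is a forest $F$ with a pair
$(\ell_v,a_v)\in\Z_{\ge1}\times\C$ at each vertex, the labels $\ell_v$ being
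distinct. Two such forests are \textbf{independent} if they share no label. We
write $z_A:=\sum_{v\in A}z_{\ell_v}$.

\begin{defn}
The \textbf{regularised branched zeta function} and the \textbf{renormalised
branched zeta value} of $\F$ are the germ at $z=0$ and the number
\[
\zreg(\F):=\zeta_F^\lambda\big((a_v+z_{\ell_v})_{v\in V}\big),\qquad
\zren(\F):=\cale\big(\zreg(\F)\big).
\]
Both maps are extended linearly.
\end{defn}

\begin{rk}
These are the objects of \cite{CGPZ}. The symbol attached there to $\F$
satisfies \eqref{eq:rec} at positive integers, so it interpolates $Z_F$. By
uniqueness at generic points, its finite part is ours. Two signs occur in
\cite{CGPZ}: Definition~5.4 has the summand $n^{a-z}$, while
Proposition~5.10(i) has $n^{-a+z}$. We take the latter sign of $a$, which is the
one relevant to rationality at negative integers. Replacing $z$ by $-z$
preserves $\calm_\pm$, so the sign of $z$ does not affect $\zren$.
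\end{rk}

\begin{thm}\label{thm:locality}
The germ $\zreg(\F)$ lies in $\calm$. It is built on the span of the
$z_{\ell_v}$, and its denominator is a product of forms $z_A$.

For the canonical inner product, $\zreg$ and $\zren$ are morphisms of locality
algebras. That is, they send the empty forest to $1$, independent forests
$\F_1,\F_2$ give germs built on orthogonal subspaces, and
\begin{align*}
\zreg(\F_1\F_2)&=\zreg(\F_1)\,\zreg(\F_2),\\
\zren(\F_1\F_2)&=\zren(\F_1)\,\zren(\F_2).
\end{align*}
Moreover $\zren(\F)$ does not depend on the labels.
\end{thm}

\begin{proof}
A factor $s_A-m$ of a denominator becomes $z_A+(a_A-m)$, which is either $z_A$
or a unit of $\calm_+$. This proves the first paragraph, and with it the
orthogonality. The first product formula is in Proposition~\ref{prop:forest},
and the second then follows from Proposition~\ref{prop:ms}(i). A change of
labels permutes the orthonormal forms $z_\ell$, so it preserves $\calm_\pm$ and
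hence $\cale$.
\end{proof}

\subsection{Multiple zeta values and rationality}

For an ordered partition $\mathbf B=(B_1,\dots,B_k)$ of $V$ into non-empty
blocks, we have the renormalised multiple zeta value
\[
\zeta^{\rm ren}(\mathbf B):=
\cale\big(\zeta(a_{B_1}+z_{B_1},\dots,a_{B_k}+z_{B_k})\big),
\]
and likewise $\zeta^{{\rm ren},\star}(\mathbf B)$ with $\zeta^\star$ in place of
$\zeta$. As in the reduction to words in \cite{CGPZ}, a letter obtained by
merging vertices carries the sum of their regulators.

\begin{thm}\label{thm:rational}
Let $\F$ be a properly decorated forest and $\lambda\in\{\pm1\}$.
\begin{enumerate}
\item $\zren(\F)$ is a linear combination of the $\zeta^{\rm ren}(\mathbf B)$,
and also of the $\zeta^{{\rm ren},\star}(\mathbf B)$, with integer coefficients
depending only on $F$ and $\lambda$.
\item If $Q$ is rational and all the $a_v$ are non-positive integers, then
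$\zren(\F)$ is rational.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $\Re s_v>1$, group the terms of the convergent sum according to the
level sets $B_1,\dots,B_k$ of $v\mapsto n_v$, listed by decreasing value. This
gives
\[
\zeta_F^\lambda(s)=\sum_{\mathbf B}\zeta(s_{B_1},\dots,s_{B_k}),
\]
summed over the $\mathbf B$ such that $i\prec j$ whenever a vertex of $B_i$ has
a child in $B_j$. Inserting $1_{n>n'}=1_{n\ge n'}-1_{n=n'}$ turns each term into
an integer combination of functions $\zeta^\star$, with adjacent blocks merged.
Both identities extend meromorphically to $\C^V$, and it remains to apply
$\cale$ at $s=a+z$.

(ii) Let $w\in\Z_{>0}^V$. By Proposition~\ref{prop:forest}, the constant term
$\zeta_F^\lambda(a+tw)$ of $\hat Z_F$ lies in $R$, so it has a rational limit at
$t=0$. Proposition~\ref{prop:ms}(ii) now applies to $\zreg(\F)$.
\end{proof}

\begin{ex}
Let $F$ consist of a root $r$ with two children $u,v$, and take $\lambda=-1$ and
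$a=0$. At $s=0$ we have $Z_F(N)=\sum_{n<N}(n-1)^2$. Subtracting the polynomial
$P$ of Lemma~\ref{lem:integer} leaves
\[
\lim_{t\to0}\zeta_F^{-1}(tw)=-\frac13+\frac1{24}\left(\frac{w_u}{w_r+w_u}
+\frac{w_v}{w_r+w_v}+\frac{w_u+w_v}{w_r+w_u+w_v}\right).
\]
For the canonical inner product and $A\subset B$, we have
$\cale(z_A/z_B)=|A|/|B|$. The renormalised value is therefore
$-\frac13+\frac1{24}\big(\frac12+\frac12+\frac23\big)=-\frac{19}{72}$.
\end{ex}

\end{document}
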